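\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{\mathrm{d}}
\def\mR{\mathbb{R}}
\def\mN{\mathbb{N}}
\def\sL{\mathscr{L}}
\def\sA{\mathscr{A}}
\def\sD{\mathscr{D}}
\def\vr{\varrho}
\def\tr{\widetilde{\varrho}}
\def\one{\mathbf{1}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Heat kernels by two-point freezing]
{Heat kernels of non-symmetric stable-like operators by two-point freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geq1$ and $0<\alpha<2$, let
$$
\sL f(x)=\mathrm{p.v.}\int_{\mR^d}(f(x+z)-f(x))\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,\dif z,
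$$
where $\kappa$ lies between two positive constants, is even in $z$ and is H\"older
continuous in $x$. We give a short proof of the theorem of Chen and Zhang on the
existence, uniqueness, two-sided bounds and derivative estimates of the heat kernel
$p(t,x,y)$ of $\sL$, and on the analyticity of its semigroup. The proof does not use
Levi's method. The estimates come from one Duhamel formula, in which the coefficient is
frozen first at $y$ and then at $x$. It is applied to bounded perturbations of the
fractional Laplacian, for which all integrals converge absolutely. The lower bound
follows from an explicit subsolution.
\end{abstract}

\maketitle

\section{Introduction}

A uniformly elliptic second order operator in non-divergence form with bounded H\"older
coefficients has a fundamental solution with Gaussian bounds. This is classically proved
by Levi's parametrix method. The corresponding non-local operator of order
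$\alpha\in(0,2)$ on $\mR^d$, $d\geq1$, is
\begin{equation}\label{op}
\sL f(x):=\lim_{\eps\downarrow0}\int_{|z|>\eps}(f(x+z)-f(x))
\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,\dif z .
\end{equation}
Here $\kappa$ is measurable,
\begin{equation}\label{con1}
0<\kappa_0\leq\kappa(x,z)\leq\kappa_1,\qquad \kappa(x,z)=\kappa(x,-z),
\end{equation}
and, for some $\beta\in(0,1)$,
\begin{equation}\label{con2}
|\kappa(x,z)-\kappa(x',z)|\leq\kappa_2|x-x'|^\beta .
\end{equation}
No regularity in $z$ is assumed. Put
$$
\vr_t(x):=(t^{1/\alpha}+|x|)^{-d-\alpha}.
$$
Our aim is to give a simple proof of the following result of Chen and Zhang
\cite[Theorem 1.1]{CZ}.

\begin{theorem}\label{main}
Assume \eqref{con1} and \eqref{con2}. There is exactly one nonnegative continuous
function $p(t,x,y)$ on $(0,1]\times\mR^d\times\mR^d$ such that
\begin{equation}\label{eq}
\p_tp(t,x,y)=\sL p(t,\cdot,y)(x)
\end{equation}
and such that the following hold for $t\in(0,1]$ and $x,x',y\in\mR^d$, with
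$P_tf(x):=\int p(t,x,y)f(y)\,\dif y$.
\begin{enumerate}[\rm(i)]
\item (Upper bound) $p(t,x,y)\leq c_1t\vr_t(x-y)$.
\item (H\"older estimate) For each $\gamma\in(0,\alpha\wedge1)$,
$$
|p(t,x,y)-p(t,x',y)|\leq c_2|x-x'|^\gamma t^{1-\gamma/\alpha}
\big(t^{1/\alpha}+|x-y|\wedge|x'-y|\big)^{-d-\alpha}.
$$
\item (Fractional derivative estimate) $\sL p(t,\cdot,y)(x)$ is continuous in $t$, and
its absolute value is at most $c_3\vr_t(x-y)$.
\item (Continuity) $\|P_tf-f\|_\infty\to0$ as $t\downarrow0$ whenever $f$ is bounded and
uniformly continuous.
\end{enumerate}
This function extends to all $t>0$ and has the following further properties.
\begin{enumerate}[\rm(1)]
\item The constants $c_1,\dots,c_5$ can be taken to depend only on
$d,\alpha,\beta,\kappa_0,\kappa_1,\kappa_2$ (and on $\gamma$ in the case of $c_2$).
\item (Conservativeness) $\int p(t,x,y)\,\dif y=1$.
\item (C-K equation) $\int p(t,x,w)p(s,w,y)\,\dif w=p(t+s,x,y)$ for $s,t>0$.
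\item (Lower bound) $p(t,x,y)\geq c_4t\vr_t(x-y)$ for $t\in(0,1]$, with $c_4>0$.
\item (Gradient estimate) If $\alpha\in[1,2)$, then
$|\nabla_xp(t,x,y)|\leq c_5t^{1-1/\alpha}\vr_t(x-y)$ for $t\in(0,1]$.
\item (Generator) For $f\in C^2_b(\mR^d)$, $t^{-1}(P_tf-f)\to\sL f$ uniformly as
$t\downarrow0$.
\item (Analyticity) $(P_t)_{t\geq0}$ is a $C_0$-semigroup on $C_0(\mR^d)$, and an
analytic $C_0$-semigroup on $L^q(\mR^d)$ for each $q\in[1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We prove \eqref{eq} at all points, including $x=y$, with an absolutely convergent
integral of second differences. For uniqueness we use only \eqref{eq}, (i) and (iv).
Remark \ref{offdiag} gives uniqueness when \eqref{eq} is required only for $x\ne y$, which
is how the theorem is stated in \cite[Theorem 3.1]{CZs}.
\end{remark}

Levi's method was adapted to non-local operators with smoother kernels by Kochubei
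\cite{Koc} and Kolokoltsov \cite{Kol}. After \cite{CZ}, Theorem \ref{main} was extended
to more general jump kernels by Kim, Song and Vondra\v{c}ek \cite{KSV} and by Grzywny and
Szczypkowski \cite{GS}, and to time-dependent kernels that are not even in $z$ by Chen and
Zhang \cite{CZ2}. The paper \cite{GS} also establishes \eqref{eq} on the diagonal. General
functional analytic forms of the parametrix method are developed in \cite{KKS,MS}.

The proofs of Theorem \ref{main} known to us all follow Levi's scheme. One solves a
singular Volterra equation by a series and proves that its solution is H\"older
continuous. One estimates how the fractional derivatives of the frozen kernels depend on
the freezing point. From these two facts one extracts the cancellation needed to apply
$\p_t$ and $\sL$ to a singular volume potential. In \cite{CZ,GS} the lower bound is then
proved by a probabilistic argument. None of these steps occurs below.

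Our approach is as follows. Let $u_t=p(t,\cdot,y)$, and write Duhamel's formula for $u_t$
relative to the operator frozen at a point. After $\alpha$ derivatives in $x$, the time
integral diverges logarithmically at both ends. The divergence at time $0$ comes from the
pole of $u$ at $y$, and it disappears if we freeze at $y$. The divergence at time $t$ comes
from the pole of the frozen kernel at $x$, and it disappears if we freeze at $x$. We
therefore \emph{freeze at $y$ up to an intermediate time and at $x$ afterwards}. This
gives a closed inequality, \eqref{key} below, for the fractional derivative of $u_t$, and
the inequality can be solved by taking absolute values throughout. To have a kernel to
which it applies, we replace $\kappa(x,z)$ by $\kappa_0$ for $|z|\leq1/n$. The hypotheses
are unchanged, since they ask for no regularity in $z$, but the operator becomes a
\emph{bounded} perturbation of a multiple of $\Delta^{\alpha/2}$. Positivity,
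conservativeness and the semigroup property are then immediate, and they survive the
limit $n\to\infty$.

The closest earlier arguments are those of Menozzi, Pesce and Zhang \cite{MPZ} and Menozzi
and Zhang \cite{MZ}, for stochastic equations with unbounded drift. They regularize the
coefficients, prove a priori derivative estimates from Duhamel formulas with a free
freezing parameter, and conclude by compactness. We share that outline. In those papers
the bounds on the kernel itself come from a parametrix expansion, and the regularization
is by smoothing. What we add is the closed inequality \eqref{key}, which needs no previous
uniform bound on the kernel, and the approximation that makes it rigorous.

The auxiliary tools are known. Lemma \ref{conv} is a form of the 3P inequality; see
\cite{BJ} and \cite[Lemma 2.1]{CZ}. Lemma \ref{diff} rests on Marchaud's identity
\cite{Mar}. The splitting of jumps in Lemma \ref{levy} is used in \cite{Wat,CZ2}, and the
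interpolation formula there is from \cite{CZ2}. A maximum principle is also the tool for
uniqueness in \cite{CZ}, and our last step, analyticity, is done as in that paper. Barriers
built from a bump function are common in non-local regularity theory; see, e.g., \cite{Sil}.
We prove all of these tools in the form needed. Besides the L\'evy--Khintchine formula, we
quote only two textbook facts on semigroups from \cite{EN}, which are stated where they are
used.

Section 2 collects the preliminary estimates. Section 3 introduces the approximating
kernels and bounds them uniformly. Theorem \ref{main} is proved in Section 4.

The following conventions are in force throughout. Fix any $T\geq1$. We write $f\preceq g$
if $f\leq Cg$ with $C$ depending only on $d,\alpha,\beta,\kappa_0,\kappa_1,\kappa_2$ and
$T$, and $f\asymp g$ if also $g\preceq f$. Taking $T=1$ will give conclusion (1). Constants
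that may depend on $n$ are denoted by $C_n$. The space $C_u$ consists of the bounded
uniformly continuous functions on $\mR^d$, with the supremum norm. We set
$\nu(\dif z):=|z|^{-d-\alpha}\dif z$ and
$$
\delta_f(x;z):=f(x+z)+f(x-z)-2f(x),\qquad Df(x):=\int|\delta_f(x;z)|\,\nu(\dif z).
$$
If $f$ is bounded and $Df(x)<\infty$, then
$\sL f(x)=\frac12\int\delta_f(x;z)\kappa(x,z)\,\nu(\dif z)$.

\section{Preliminaries}

Since $\kappa$ is bounded, we may decrease $\beta$. Thus we assume $\beta<\alpha$ and use
\eqref{con2} in the form
\begin{equation}\label{mod}
|\kappa(x,z)-\kappa(x',z)|\preceq m(x-x'),\qquad m(x):=|x|^\beta\wedge1 .
\end{equation}
We fix a number $\theta$, depending only on $\alpha$ and $\beta$, such that
$$
\alpha<\theta<(\alpha+\beta)\wedge2,\qquad\theta\neq1 .
$$

\subsection{Convolution inequalities}

Let $\tr_t(x):=\big((t^{1/\alpha}+|x|)^\beta\wedge1\big)\vr_t(x)$, so that
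$m\vr_t\leq\tr_t\leq\vr_t$. By scaling and $\beta<\alpha$,
\begin{equation}\label{mass}
\|\vr_t\|_1\asymp t^{-1},\qquad \|\tr_t\|_1\preceq t^{\beta/\alpha-1}.
\end{equation}
Also $\vr_t(x+z)\asymp\vr_t(x)$ when $|z|\leq t^{1/\alpha}$.

\begin{lemma}\label{conv}
{\rm(a)} If $0\leq f\leq A\vr_s$ and $0\leq g\leq B\vr_t$, then
$$
f*g\preceq(A\|g\|_1+B\|f\|_1)\,\vr_{s+t}.
$$
In particular, $\vr_1*\vr_1\preceq\vr_1$.

{\rm(b)} For fixed $\sigma>-\beta/\alpha$ and all $t\in(0,T]$,
$$
I^\sigma_t:=\int_0^{t/2}(t-s)^\sigma\,\vr_{t-s}*\tr_s\,\dif s
+\int_{t/2}^t(t-s)^\sigma\,\tr_{t-s}*\vr_s\,\dif s\preceq t^\sigma\vr_t ,
$$
where the constant also depends on $\sigma$.
\end{lemma}

\begin{proof}
(a) We have $(s+t)^{1/\alpha}+|x|\preceq(s^{1/\alpha}+|x-v|)+(t^{1/\alpha}+|v|)$, so
$\vr_s(x-v)\wedge\vr_t(v)\preceq\vr_{s+t}(x)$. Hence
$f(x-v)g(v)\preceq(Ag(v)+Bf(x-v))\vr_{s+t}(x)$. Integrate in $v$.

(b) By (a) and \eqref{mass},
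$$
\frac{I^\sigma_t}{\vr_t}\preceq t^\sigma\int_0^{t/2}(s^{\beta/\alpha-1}+t^{-1})\,\dif s
+\int_0^{t/2}s^\sigma(s^{\beta/\alpha-1}+t^{-1})\,\dif s\preceq t^\sigma .\qedhere
$$
\end{proof}

\subsection{Estimates from second differences}

The next lemma reduces (ii), (iii) and (5) of Theorem \ref{main} to one estimate.

\begin{lemma}\label{diff}
Let $t>0$, and let $f$ be a continuous function such that
\begin{equation}\label{zyg}
|f(x)|\preceq t\vr_t(x),\qquad
|\delta_f(x;z)|\preceq(t^{-1/\alpha}|z|)^\theta\,t\vr_t(x)\quad\text{for }|z|\leq t^{1/\alpha}.
\end{equation}
Then
\begin{enumerate}[\rm(a)]
\item $Df\preceq\vr_t$;
\item $|f(x+h)-f(x)|\preceq(t^{-1/\alpha}|h|)^{\theta\wedge1}\,t\vr_t(x)$ for
$|h|\leq t^{1/\alpha}$;
\item if $\theta>1$, then $f\in C^1$ and $|\nabla f|\preceq t^{1-1/\alpha}\vr_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $f$ by $t^{d/\alpha}f(t^{1/\alpha}\cdot)$, we may take $t=1$.

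(a) The region $|z|\leq1$ contributes $\preceq\vr_1$, since $\theta>\alpha$. The region
$|z|>1$ contributes $\preceq\vr_1+\vr_1*\vr_1\preceq\vr_1$.

(b) With $\Delta_hf(x):=f(x+h)-f(x)$, we have
\begin{equation}\label{march}
2\Delta_hf(x)=\Delta_{2h}f(x)-\delta_f(x+h;h).
\end{equation}
Iterate this $N$ times, where $\frac12<2^N|h|\leq1$. Since $\theta\ne1$, we get
$$
|\Delta_hf(x)|\preceq\Big(2^{-N}+\sum_{k<N}2^{-k}(2^k|h|)^\theta\Big)\vr_1(x)
\preceq|h|^{\theta\wedge1}\vr_1(x).
$$

(c) Let $e$ be a unit vector. By \eqref{march}, consecutive terms of the sequence
$2^k\Delta_{2^{-k}e}f$ differ by $O(2^{k(1-\theta)})$, uniformly in $x$. The sequence thus
converges uniformly to a continuous function, which is the distributional derivative
$\p_ef$. Hence $f\in C^1$, and the bound follows from (b).
\end{proof}

\subsection{Heat kernels of the frozen operators}

Let $\sA$ be the convex set of even measurable functions $a:\mR^d\to[\kappa_0,\kappa_1]$.
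For $a\in\sA$, let $\sL^a$ be the operator \eqref{op} with $\kappa(x,z)=a(z)$. Its symbol
is $-\psi_a$, where
$$
\psi_a(\xi):=\int(1-\cos(\xi\cdot z))\,a(z)\,\nu(\dif z)\asymp|\xi|^\alpha .
$$
By the L\'evy--Khintchine formula, $\e^{-t\psi_a}$ is the Fourier transform of a smooth
probability density $p^a_t$. Clearly $\p_tp^a_t=\sL^ap^a_t$, and
\begin{equation}\label{convex}
p^a_s*p^b_t=p^c_{s+t},\qquad\text{where }c=\frac{sa+tb}{s+t}\in\sA .
\end{equation}

\begin{lemma}\label{levy}
For $a,b\in\sA$ and $t>0$,
\begin{gather}
|\nabla^lp^a_t|\preceq t^{1-l/\alpha}\vr_t\quad(l=0,1,2),\qquad Dp^a_t\preceq\vr_t,\label{L1}\\
|\delta_{p^a_t}(x;z)|\preceq\big((t^{-1/\alpha}|z|)^2\wedge1\big)
\sum_{x'\in\{x,x\pm z\}}t\vr_t(x'),\label{L2}\\
\|p^a_t-p^b_t\|_1\preceq\|a-b\|_\infty.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
Since $p^a_t(x)=t^{-d/\alpha}p_1^{a(t^{1/\alpha}\cdot)}(t^{-1/\alpha}x)$, we may take $t=1$.
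Let $\psi$ be the part of $\psi_a$ that comes from $|z|\leq1$. Then
$\psi\geq c|\xi|^\alpha-C$, and each derivative of $\psi$ of positive order is
$O(1+|\xi|)$, uniformly in $a$. So $\e^{-\psi}$, and with it its inverse Fourier transform
$g$, stays in a bounded subset of the Schwartz space. With
$j(z):=\one_{|z|>1}a(z)|z|^{-d-\alpha}\preceq\vr_1(z)$, we have
$$
p^a_1=\e^{-\|j\|_1}\sum_{k\geq0}\frac{g*j^{*k}}{k!},
$$
and $|\nabla^lg*j^{*k}|\leq C^{k+1}\vr_1$ by Lemma \ref{conv}(a). This proves the first
bound in \eqref{L1}. Taylor's formula then gives \eqref{L2}, and Lemma \ref{diff}(a) gives
the second bound in \eqref{L1}. Finally, taking Fourier transforms shows that
$$
p^a_1-p^b_1=\int_0^1(\sL^a-\sL^b)p_1^{ra+(1-r)b}\,\dif r ,
$$
so \eqref{L3} follows from \eqref{L1}.
\end{proof}

The operators $P^a_tf:=p^a_t*f$ form a $C_0$-semigroup on $C_u$. Let
$$
\sD:=\Big\{f\in C_u:\ \sup_{x,\,z\neq0}|z|^{-\theta}|\delta_f(x;z)|<\infty\Big\}
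\supset C^2_b(\mR^d).
$$
By dominated convergence and \eqref{mod}, $\sL$ and $\sL^a$ map $\sD$ into $C_u$. For
$f\in\sD$, Fubini's theorem and \eqref{L1} give
$\p_tP^a_tf=(\sL^ap^a_t)*f=P^a_t\sL^af$. Hence the generator of $(P^a_t)$ extends
$(\sL^a,\sD)$.

\section{Construction and estimates of approximating heat kernels}

For $n\in\mN$, define
$$
\kappa^{(n)}(x,z):=\kappa_0\one_{|z|\leq1/n}+\kappa(x,z)\one_{|z|>1/n},
\qquad a_w:=\kappa^{(n)}(w,\cdot)\in\sA .
$$
The function $\kappa^{(n)}$ satisfies \eqref{con1} and \eqref{mod} with the same constants
as $\kappa$. Let $\sL_n$ be the corresponding operator.

\subsection{Bounded perturbations of $\Delta^{\alpha/2}$}

We use the bounded perturbation theorem \cite[III.1.3, III.1.7, III.1.10]{EN}. It says that
if $A$ generates a $C_0$-semigroup $(U_t)$ and $B$ is bounded, then $A+B$ generates a
$C_0$-semigroup $(S_t)$, and
\begin{equation}\label{voc}
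S_t=U_t+\int_0^tU_{t-s}BS_s\,\dif s .
\end{equation}
Moreover, $S_t=\sum_kS^{(k)}_t$, where $S^{(0)}_t=U_t$ and
$S^{(k+1)}_t=\int_0^tU_{t-s}BS^{(k)}_s\,\dif s$.

The operator $\sL_n-\sL^{\kappa_0}$ involves only $|z|>1/n$, so it is bounded on $C_u$.
Adding it to the generator of $(P^{\kappa_0}_t)$, we obtain a $C_0$-semigroup $(P^n_t)$ on
$C_u$ whose generator extends $(\sL_n,\sD)$. Adding $\sL^{a_w}-\sL^{\kappa_0}$ instead
produces $(P^{a_w}_t)$, as one sees from the Fourier transform of the series. So the
generators of $(P^n_t)$ and $(P^{a_w}_t)$ differ by the bounded operator
$\sL_n-\sL^{a_w}$.

\begin{lemma}\label{approx}
The semigroup $(P^n_t)$ has a continuous kernel $p_n(t,x,y)$ on
$(0,\infty)\times\mR^d\times\mR^d$, which satisfies {\rm(2)} and {\rm(3)} of Theorem
\ref{main}. Moreover,
$$
0\leq p_n(t,x,y)\leq C_nt\vr_t(x-y)\quad(t\leq T),\qquad
\lim_{t\downarrow0}\|p_n(t,\cdot,y)-p^{\kappa_0}_t(\cdot-y)\|_1=0 .
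$$
\end{lemma}

\begin{proof}
Put $j(z):=(\kappa_1-\kappa_0)\one_{|z|>1/n}|z|^{-d-\alpha}$ and $\Lambda:=\|j\|_1$. Let
$\mu$ be the sum of $j(z)\dif z$ and the point mass $\Lambda$ at $0$. The operator
$B:=\sL_n-\sL^{\kappa_0}+\Lambda$ satisfies $0\leq Bf\leq\mu*f$ for $f\geq0$. The terms of
the above series for $\e^{\Lambda t}P^n_t$ have the kernels
$$
q_0(t,x,y)=p^{\kappa_0}_t(x-y),\qquad
q_{k+1}(t,x,y)=t\int_0^1\big[p^{\kappa_0}_{(1-r)t}*Bq_k(rt,\cdot,y)\big](x)\,\dif r .
$$
By induction,
$$
0\leq q_k(t,x,y)\leq\frac{t^k}{k!}\,(p^{\kappa_0}_t*\mu^{*k})(x-y),
$$
and $q_k$ is continuous by dominated convergence. Hence
$p_n:=\e^{-\Lambda t}\sum_kq_k$ is continuous. Summing the bounds gives
$p_n(t,x,y)\leq\e^{\Lambda t}p^a_t(x-y)$, where
$a=\kappa_0\one_{|z|\leq1/n}+\kappa_1\one_{|z|>1/n}$, and \eqref{L1} applies. The last
assertion of the lemma follows from $\|q_k(t,\cdot,y)\|_1\leq(2\Lambda t)^k/k!$. Finally,
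(2) holds because $\sL_n1=0$, and (3) follows from the semigroup property and continuity.
\end{proof}

\subsection{A Duhamel formula with two freezing points}

The hypotheses are invariant under translation in $x$, so in the proofs of this section we
take $y=0$. For $t\in(0,T]$, write
$$
u_t:=p_n(t,\cdot,0),\qquad F^w_t:=(\sL_n-\sL^{a_w})u_t,\qquad
G_t(x):=\int_{|z|>1/n}|\delta_{u_t}(x;z)|\,\nu(\dif z).
$$
Since $\kappa^{(n)}(x,z)$ does not depend on $x$ when $|z|\leq1/n$, \eqref{mod} gives
\begin{equation}\label{F}
|F^w_t(x)|\preceq m(x-w)\,G_t(x).
\end{equation}
Thus only the truncated quantity $G_t$ enters, and no smoothness of $u_t$ is needed to
control it. Indeed $G_t\leq C_n(u_t+u_t*\vr_1)$, so Lemmas \ref{approx} and \ref{conv}(a)
yield
\begin{equation}\label{finite}
G_t\leq C_n\vr_t,\qquad\|G_t\|_1\leq C_n .
\end{equation}

\begin{lemma}\label{duhamel}
Let $0<\tau<t\leq T$ and $w\in\mR^d$. Then, everywhere on $\mR^d$,
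\begin{gather}
u_t=p^{a_0}_t+\int_0^tp^{a_0}_{t-s}*F^0_s\,\dif s,\label{one}\\
u_t=k_0+\int_0^\tau k_s*F^0_s\,\dif s+\int_\tau^tk_s*F^w_s\,\dif s,\label{two}
\end{gather}
where each $k_s$, $0\leq s<t$, has the form $p^c_{t-s}$ with $c=c(s,\tau,t,w)\in\sA$.
\end{lemma}

\begin{proof}
We have $u_\tau\in C_u$ and $P^n_{s-\tau}u_\tau=u_s$. So \eqref{voc} gives
\begin{equation}\label{step}
u_t=p^{a_w}_{t-\tau}*u_\tau+\int_\tau^tp^{a_w}_{t-s}*F^w_s\,\dif s .
\end{equation}
Take $w=0$ and let $\tau\downarrow0$. The first term tends to $p^{a_0}_t$ by the last
assertion of Lemma \ref{approx}, and the integral converges absolutely by \eqref{F} and
\eqref{finite}. This proves \eqref{one}. Now substitute \eqref{one}, taken at time $\tau$,
into \eqref{step}. We obtain \eqref{two} with
$k_s=p^{a_w}_{t-\tau}*p^{a_0}_{\tau-s}$ for $s<\tau$ and $k_s=p^{a_w}_{t-s}$ for
$s\geq\tau$. It remains to recall \eqref{convex}.
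\end{proof}

To estimate $u_t(x)$ or $\delta_{u_t}(x;z)$ at a given point $x$, we always use
\eqref{two} with $w=x$. The parameter $w$ is held fixed while differences are taken. By
\eqref{F}, for any kernel $K$,
\begin{equation}\label{gain}
|K*F^0_s|(x)\preceq\big(|K|*(mG_s)\big)(x),\qquad
|K*F^x_s|(x)\preceq\big((m|K|)*G_s\big)(x).
\end{equation}
In each of the two time ranges, the factor $m$ therefore falls on the function that is
singular there.

\subsection{Fractional derivative estimate}

The following estimate is the main step of the paper.

\begin{theorem}\label{apriori}
We have $G_t\preceq\vr_t$ for $t\in(0,T]$, uniformly in $n$.
\end{theorem}

\begin{proof}
Take the second difference of \eqref{two} at $x$, and integrate its absolute value against
$\nu(\dif z)$. Since $Dk_s\preceq\vr_{t-s}$ by \eqref{L1}, it follows from \eqref{gain} that
\begin{equation}\label{key}
G_t\preceq\vr_t+\int_0^\tau\vr_{t-s}*(mG_s)\,\dif s+\int_\tau^t\tr_{t-s}*G_s\,\dif s .
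\end{equation}
Let $\tau=\eps t$. The numbers $\eps\in(0,\frac12]$ and $\lambda\geq1$ will be chosen at
the end, and until then the constants in $\preceq$ do not depend on them. Put
$$
M:=\sup_{0<t\leq T,\ x\in\mR^d}\e^{-\lambda t}\,\frac{G_t(x)}{\vr_t(x)},
\qquad\eta:=\lambda^{-\beta/\alpha}.
$$
By \eqref{finite}, $M<\infty$. We have
$\int_0^\infty\e^{-\lambda s}s^{\beta/\alpha-1}\dif s\preceq\eta$, and
$\e^{\lambda s}\leq\e^{\lambda(t-s)}$ for $s\leq\tau$. Hence \eqref{mass} gives
\begin{equation}\label{small}
\int_0^\tau\|mG_s\|_1\,\dif s\preceq\eta M\e^{\lambda t},\qquad
\int_\tau^t\e^{\lambda s}\|\tr_{t-s}\|_1\,\dif s\preceq\eta\,\e^{\lambda t}.
\end{equation}

First we integrate \eqref{key} over $\mR^d$. Use $\|\vr_{t-s}\|_1\preceq1/t$ for $s<\tau$,
and $\|G_s\|_1\preceq M\e^{\lambda s}/(\eps t)$ for $s>\tau$. With \eqref{small}, this yields
\begin{equation}\label{Lone}
\|G_t\|_1\preceq t^{-1}\e^{\lambda t}(1+\eta M/\eps),\qquad t\in(0,T].
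\end{equation}
Next we estimate \eqref{key} pointwise. By Lemma \ref{conv}(a), \eqref{small} and
\eqref{Lone},
\begin{align*}
\frac{G_t}{\vr_t}&\preceq1+\int_0^\tau\Big(\|mG_s\|_1+\frac{M\e^{\lambda s}}{t-s}\Big)\dif s
+\int_\tau^t\Big(\|G_s\|_1+M\e^{\lambda s}\|\tr_{t-s}\|_1\Big)\dif s\\
&\preceq\e^{\lambda t}\Big(1+\eta M+\eps M+(1+\eta M/\eps)\log(1/\eps)\Big).
\end{align*}
Consequently
$$
M\leq C\log(1/\eps)+C\big(\eps+\eta\,\eps^{-1}\log(1/\eps)\big)M .
$$
Choose $\eps$ so that $C\eps\leq\frac14$, and then $\lambda$ so that
$C\eta\,\eps^{-1}\log(1/\eps)\leq\frac14$. Neither choice depends on $n$. Since $M<\infty$,
we conclude that $M\leq2C\log(1/\eps)$.
\end{proof}

\subsection{Upper bound and second differences}

\begin{theorem}\label{uniform}
For $t\in(0,T]$ and $y\in\mR^d$, the function $p_n(t,\cdot+y,y)$ satisfies \eqref{zyg},
uniformly in $n$. Moreover,
\begin{equation}\label{close}
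\|p_n(t,\cdot,y)-p^{a_y}_t(\cdot-y)\|_1\preceq t^{\beta/\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{F} and Theorem \ref{apriori}, $|F^0_s|\preceq\tr_s$. So \eqref{close} follows
from \eqref{one} and \eqref{mass}.

Now use \eqref{two} with $\tau=t/2$. By \eqref{L1}, \eqref{gain}, Theorem \ref{apriori} and
Lemma \ref{conv}(b),
$$
u_t\preceq t\vr_t+I^1_t\preceq t\vr_t .
$$
To treat second differences, put $\sigma:=1-\theta/\alpha>-\beta/\alpha$, $r:=(t-s)^{1/\alpha}$
and $\zeta:=|z|/r$. For $v'\in\{v,v\pm z\}$ we have $|v|\leq(1+\zeta)(r+|v'|)$, and so
$m(v)\vr_{t-s}(v')\leq(1+\zeta)^\beta\tr_{t-s}(v')$. Also
$(\zeta^2\wedge1)(1+\zeta)^\beta\leq2\zeta^\theta$, because $\beta\leq\theta\leq2$. Thus
\eqref{L2} gives, for all $v$ and $z$,
\begin{align*}
|\delta_{k_s}(v;z)|&\preceq|z|^\theta(t-s)^\sigma\sum_{v'\in\{v,v\pm z\}}\vr_{t-s}(v'),\\
m(v)\,|\delta_{k_s}(v;z)|&\preceq|z|^\theta(t-s)^\sigma\sum_{v'\in\{v,v\pm z\}}\tr_{t-s}(v').
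\end{align*}
We use the first bound for $s<t/2$ and the second for $s>t/2$. By \eqref{two},
\eqref{gain}, Theorem \ref{apriori} and Lemma \ref{conv}(b), for $|z|\leq t^{1/\alpha}$,
$$
|\delta_{u_t}(x;z)|\preceq|z|^\theta\sum_{x'\in\{x,x\pm z\}}
\big(t^\sigma\vr_t(x')+I^\sigma_t(x')\big)\preceq|z|^\theta t^\sigma\vr_t(x).
$$
This is the second half of \eqref{zyg}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Existence and derivative estimates}

We first check that the $p_n$ are equicontinuous on compact subsets of
$(0,\infty)\times\mR^d\times\mR^d$.

In the variable $x$, this follows from Theorem \ref{uniform} and Lemma \ref{diff}(b).

For the variable $t$, note that $p_n(s,\cdot,y)$ belongs to $\sD$ by Theorem \ref{uniform},
and hence to the domain of the generator of $(P^n_t)$. Therefore
\begin{equation}\label{eqn}
p_n(t,x,y)-p_n(s,x,y)=\int_s^t\sL_np_n(r,\cdot,y)(x)\,\dif r,\qquad0<s<t .
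\end{equation}
By Lemma \ref{diff}(a), the integrand is $\preceq\vr_r(x-y)$ in absolute value for $r\leq T$.

For the variable $y$, let $0<s\leq t/2$ and $t\leq T$. The C-K equation, the upper bound
for $p_n$, \eqref{close}, \eqref{L3} and \eqref{L1} give
\begin{align*}
|p_n(t,x,y)-p_n(t,x,y')|&\preceq t^{-d/\alpha}\|p_n(s,\cdot,y)-p_n(s,\cdot,y')\|_1\\
&\preceq t^{-d/\alpha}\big(s^{\beta/\alpha}+|y-y'|^\beta+s^{-1/\alpha}|y-y'|\big).
\end{align*}
This is small if we take first $s$ and then $|y-y'|$ small.

Since $T$ is arbitrary, the Arzel\`a--Ascoli theorem provides a subsequence of $(p_n)$ that
converges locally uniformly to a continuous function $p\geq0$. The function
$p(t,\cdot+y,y)$ again satisfies \eqref{zyg} for $t\leq T$. This contains (i). Lemma
\ref{diff} then gives
\begin{equation}\label{Dp}
Dp(t,\cdot,y)(x)\preceq\vr_t(x-y),
\end{equation}
and hence the bound in (iii). It gives (5), since $\theta>\alpha\geq1$ in that case. It
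gives (ii) for $|x-x'|\leq t^{1/\alpha}$, since $\theta\wedge1>\gamma$. For larger $|x-x'|$,
(ii) follows from (i).

Locally uniformly in $t>0$, the second differences of $p_n$ and $p$ are bounded by
$C(|z|^\theta\wedge1)$, which is $\nu$-integrable. By dominated convergence,
$\sL p(t,\cdot,y)(x)$ is jointly continuous in $(t,x,y)$, and it is the limit of
$\sL_np_n(t,\cdot,y)(x)$ along the subsequence. This completes (iii). Passing to the limit
in \eqref{eqn} gives \eqref{eq}.

By the uniform upper bound, dominated convergence also carries (2) and (3) over from $p_n$
to $p$. Likewise, \eqref{close} yields
\begin{equation}\label{xmass}
\Big|\int p(t,x,y)\,\dif x-1\Big|\preceq t^{\beta/\alpha},\qquad t\leq T .
\end{equation}
For $f\in C_u$, (2) and (i) give
$$
\|P_tf-f\|_\infty\preceq\int\vr_1(z)\,\|f(\cdot+t^{1/\alpha}z)-f\|_\infty\,\dif z,
$$
which proves (iv).

Finally, let $f\in C^2_b(\mR^d)$. Then $P^n_tf-f=\int_0^tP^n_s\sL_nf\,\dif s$, and
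$\sL_nf\to\sL f$ uniformly. Hence
\begin{equation}\label{dynkin}
P_tf-f=\int_0^tP_s\sL f\,\dif s .
\end{equation}
Since $\sL f\in C_u$, (6) follows from (iv).

\subsection{A maximum principle and uniqueness}

\begin{lemma}\label{max}
Let $u$ be bounded and continuous on $[0,t_1]\times\mR^d$, with $u(0,\cdot)\leq0$. Suppose
that at every point of $(0,t_1]\times\mR^d$ the derivative $\p_tu$ and the principal value
$\sL u$ exist, and $\p_tu\leq\sL u$. Then $u\leq0$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,\alpha\wedge1)$ and let $V(x):=(1+|x|^2)^{\gamma/2}$. Then
$|\delta_V(x;z)|\leq C(|z|^2\wedge|z|^\gamma)$, so $\sL V\leq K$ for some constant $K\geq0$.
For $\eta>0$, put $v:=u-\eta(V+(K+1)t)$. Then $\p_tv-\sL v\leq-\eta$, and $v\to-\infty$
uniformly in $t$ as $|x|\to\infty$. If $v$ were positive somewhere, it would attain its
maximum at a point with $t>0$. At that point $\p_tv\geq0\geq\sL v$, a contradiction. So
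$v\leq0$, and we let $\eta\downarrow0$.
\end{proof}

Let $\widetilde p$ be another nonnegative continuous function satisfying \eqref{eq}, (i)
and (iv), and let $\widetilde P_t$ be its integral operators. Fix $s\in(0,1)$ and
$y\in\mR^d$, and put $f:=\widetilde p(s,\cdot,y)\in C_u$. By (iv), $P_tf(x)$ is bounded and
continuous up to $t=0$. By \eqref{eq}, \eqref{Dp} and Fubini's theorem, it solves
$\p_tP_tf=\sL P_tf$. Applying Lemma \ref{max} to
$\pm(\widetilde p(s+t,\cdot,y)-P_tf)$, we obtain
$$
\widetilde p(s+t,x,y)=\int p(t,x,w)\,\widetilde p(s,w,y)\,\dif w,\qquad 0<t\leq1-s .
$$
Hence $\widetilde P_{s+t}\phi=P_t\widetilde P_s\phi$ for $\phi\in C_c(\mR^d)$. Letting
$s\downarrow0$ gives $\widetilde P_t\phi=P_t\phi$ for $t<1$. By continuity,
$\widetilde p=p$.

\begin{remark}\label{offdiag}
This remark is not needed for Theorem \ref{main}. Suppose that $\widetilde p$ satisfies
\eqref{eq} only for $x\ne y$, but also satisfies (ii). We show that still $\widetilde p=p$.

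Let $\varphi(x):=|x|^\sigma$ with $0<\sigma<\alpha\wedge1$, let $e$ be a unit vector, and
put $J^\pm:=\int\delta_\varphi(e;z)^\pm\,\nu(\dif z)$. We have
$\delta_\varphi(e;z)\geq-C(|z|^2\wedge1)$ uniformly in $\sigma$. Let
$\sigma\uparrow\alpha\wedge1$. If $\alpha\leq1$, then $J^+\to\infty$ while $J^-$ stays
bounded. If $\alpha>1$, then $J^-\to0$ by the convexity of $|x|$, while $\liminf J^+>0$. So
we can fix $\sigma$ with $\kappa_0J^+\geq\kappa_1J^-$. By homogeneity,
$\sL(\varphi(\cdot-y))\geq0$ away from $y$.

In the proof of Lemma \ref{max}, take $\gamma>\sigma$ and replace $V$ by
$V-\varphi(\cdot-y)+K'$, with $K'$ so large that this function is positive. In our
application $u(t,\cdot)$ is H\"older continuous of order $\gamma>\sigma$ for $t>0$, by (ii).
The cusp of $\varphi$ therefore prevents $v$ from attaining its maximum at $x=y$, and the
rest of the argument is unchanged.
\end{remark}

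\subsection{Proof of the lower bound}

Let $H(x):=(1+|x|^2)^{-(d+\alpha)/2}\asymp\vr_1(x)$. Fix a nonzero smooth function $g$ with
$0\leq g\leq1$, supported in the unit ball.

\begin{lemma}\label{barrier}
There are $c_0,C_0>0$, depending only on $d,\alpha,\kappa_0,\kappa_1$, such that
$$
v(\tau,x):=\e^{-C_0\tau}\big(g(x)^2+c_0\tau H(x)\big)
$$
satisfies $\p_\tau v\leq\sL v$ for $\tau\geq0$, whenever $\kappa$ satisfies \eqref{con1}.
\end{lemma}

\begin{proof}
The function $\Gamma(x):=\int(g(x+z)-g(x))^2\,\nu(\dif z)$ is continuous and strictly
positive, and it is comparable to $|x|^{-d-\alpha}$ for $|x|\geq2$. So
$\kappa_0\Gamma\geq2c_0H$ for some $c_0>0$. Hence, for $C_0$ large,
$$
\sL(g^2)\geq2g\sL g+\kappa_0\Gamma\geq-Cg+2c_0H\geq-C_0g^2+c_0H .
$$
The last step uses Young's inequality and the fact that $H$ is bounded below on the support
of $g$. Since $|\nabla^2H|\preceq H$, Lemma \ref{diff}(a) also gives $\sL H\geq-C_0H$ for
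$C_0$ large. Therefore $\sL v\geq-C_0v+c_0\e^{-C_0\tau}H=\p_\tau v$.
\end{proof}

\begin{proof}[Proof of {\rm(4)}]
Let $t\in(0,1]$ and $y\in\mR^d$. By \eqref{xmass}, there is a constant
$\eps\in(0,\frac12]$ such that $\int p(s,x,y)\,\dif x\geq\frac12$ for $s:=\eps t$. By (i),
there is a constant $R$ such that the ball $B(y,Rs^{1/\alpha})$ carries at least
$\frac14$ of this integral. So this ball contains a point $x_0$ with
$p(s,x_0,y)\geq2cs^{-d/\alpha}$, where $c>0$ is a constant. By Lemma \ref{diff}(b), there is
a constant $c'>0$ such that
$$
p(s,\cdot,y)\geq cs^{-d/\alpha}\quad\text{on }B(x_0,r),\qquad r:=c's^{1/\alpha}.
$$
Lemma \ref{barrier}, applied to the coefficient $\kappa(x_0+rx,rz)$, shows that
$$
(\tau,x)\mapsto cs^{-d/\alpha}\,v\big(r^{-\alpha}\tau,(x-x_0)/r\big)
$$
is a subsolution for $\sL$. At $\tau=0$ it lies below $p(s,\cdot,y)$. By Lemma \ref{max}, it
lies below $p(s+\tau,x,y)$ for $0\leq\tau\leq t-s$. Now $r^{-\alpha}(t-s)$ is a positive
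constant, $r\asymp t^{1/\alpha}$, and $|x_0-y|\preceq t^{1/\alpha}$. Taking $\tau=t-s$, we get
$$
p(t,x,y)\succeq t^{-d/\alpha}H\big((x-x_0)/r\big)\asymp t\vr_t(x-y).\qedhere
$$
\end{proof}

\subsection{Proof of analyticity}

By (i), (3) and (iv), $(P_t)$ is a $C_0$-semigroup on $C_0(\mR^d)$. Let $q\in[1,\infty)$. By
(i), Young's inequality and (3), there is $\omega\geq0$ such that
$\|P_t\|_{L^q\to L^q}\leq C\e^{\omega t}$ for all $t>0$. If $f\in C^\infty_c(\mR^d)$, then
$\sL f\in L^q$ by Lemma \ref{diff}(a), and \eqref{dynkin} shows that $P_tf\to f$ in $L^q$ as
$t\downarrow0$. By density, $(P_t)$ is a $C_0$-semigroup on $L^q$. Denote its generator by
$A$.

The function $\p_tp$ is continuous, and $|\p_tp(t,x,y)|\preceq\vr_t(x-y)$ for $t\leq T$. By
dominated convergence, $t\mapsto P_tf$ is differentiable in $L^q$ on $(0,\infty)$ for every
$f\in L^q$. Thus $P_t$ maps $L^q$ into the domain of $A$, and
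$$
\|AP_tf\|_q\preceq\|\vr_t\|_1\|f\|_q\preceq t^{-1}\|f\|_q,\qquad t\in(0,1].
$$
For $t>1$ we have $AP_t=P_{t-1}AP_1$.

By \cite[Theorem II.4.6]{EN}, a bounded $C_0$-semigroup $(S_t)$ with generator $A'$ is
analytic if $S_t$ maps into the domain of $A'$ for all $t>0$ and
$\sup_{t>0}t\|A'S_t\|<\infty$. The bounds above show that this applies to
$S_t=\e^{-(\omega+1)t}P_t$. Hence $(P_t)$ is analytic in $L^q$. This proves (7) and
completes the proof of Theorem \ref{main}.\qed

\end{document}
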